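\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\title[Inertia groups and round nef cones]{Coble's question, inertia groups and round nef cones on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Oguiso and Yu on inertia groups of smooth rational curves on 2-elementary K3 surfaces, and hence of their alternative for a generic Coble surface. The automorphisms come from round slices of the nef cone, and no elliptic fibration is used.
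\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All surfaces in this paper are smooth and projective over $\C$. For a curve $C$ on a surface $S$, the decomposition group and the inertia group are
$$\Dec(C):=\{f\in\Aut(S)\mid f(C)=C\},\qquad \Ine(C):=\{f\in\Dec(C)\mid f|_C=id_C\}.$$
We say that a subgroup of $\Aut(S)$ is \emph{large} if it contains a free group $\Z*\Z$ in which every element other than the identity has positive entropy.

Blowing up the ten nodes of a rational nodal plane sextic gives a Coble surface $Y$. The proper transform $B\simeq\BP^1$ of the sextic is the only member of $|-2K_Y|$, so $\Aut(Y)=\Dec(B)$. The following question goes back to Coble \cite{Co19}. See \cite{Pi26} for its history and for recent work; to our knowledge it is still open.

\begin{question}\label{q:coble}
Is $\Ine(B)$ trivial when $Y$ is generic?
\end{question}

Oguiso and Yu proved the following alternative \cite[Theorem 1.2]{OY19}. As in their paper, the only genericity needed is that the K3 double cover of $Y$ branched along $B$ has Picard number $11$.

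\begin{theorem}\label{thm:coble}
For a generic Coble surface, $\Ine(B)$ is trivial or large.
\end{theorem}

This comes from a theorem on K3 surfaces. A K3 surface $X$ of Picard number $\rho$ is \emph{2-elementary} if $\NS(X)^*/\NS(X)\simeq(\Z/2\Z)^{\oplus a}$ for some $a$. Such a surface carries an involution $\theta$, central in $\Aut(X)$, which acts as $1$ on $\NS(X)$ and as $-1$ on the transcendental lattice $T(X)$. Nikulin \cite[Theorem 4.2.2]{Ni81} showed that, unless it is empty or a pair of elliptic curves, the fixed locus of $\theta$ is a disjoint union of smooth curves
\begin{equation}\label{eq:fixed}
X^\theta=C_1\sqcup\dots\sqcup C_k,\qquad k=\frac{\rho-a}{2}+1,\qquad g(C_1)=\frac{22-\rho-a}{2},
\end{equation}
with $C_2,\dots,C_k$ rational. Our purpose is to give a simpler proof of the main theorem of Oguiso and Yu \cite[Theorem 1.3]{OY19}, in the following slightly sharper form.

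\begin{theorem}\label{thm:main}
Let $X$ be a 2-elementary K3 surface with $\rho+a=22$.
\begin{enumerate}
\item If $\rho\ge12$, then $\Ine(C)$ is large for some smooth rational curve $C\subset X$. For $12\le\rho\le18$ this holds for every component $C$ of $X^\theta$.
\item If $\rho=11$, then $C=X^\theta$ is a smooth rational curve, and $\Ine(C)$ is either $\{id_X,\theta\}$ or large.
\end{enumerate}
\end{theorem}

To deduce Theorem \ref{thm:coble}, let $X\to Y$ be the double cover and $C$ its ramification curve. Since $\rho(X)=\rho(Y)$, the lattice $\NS(X)$ is the part of $H^2(X,\Z)$ fixed by the covering involution $\theta$. The fixed lattice of an involution $\iota$ of a unimodular lattice is always 2-elementary, because its dual consists of the vectors $(x+\iota x)/2$. So $X$ is 2-elementary, and $\rho+a=22$ by \eqref{eq:fixed}. Automorphisms of $Y$ lift to $X$ with the same entropy, and $\Ine(B)=\Ine(C)/\langle\theta\rangle$. Thus Theorem \ref{thm:main} (2) applies.

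The proof in \cite{OY19} extends a method of Oguiso \cite{Og18}, who had treated Kummer surfaces of products of elliptic curves. It runs through the ten N\'eron--Severi lattices with $\rho\ge12$ and constructs, for each of them, two genus one fibrations of positive Mordell--Weil rank. It then applies a Tits alternative for K3 surfaces.

We look instead for a hyperbolic sublattice $M\subset\NS(X)$ of rank at least $3$ whose whole positive cone is nef. By the Torelli theorem, a subgroup of finite index in ${\rm O}(M)$ then acts on $X$. The main point is that such an $M$ need not be constructed. The orthogonal complement of \emph{any} maximal negative definite set of smooth rational curves has nef positive cone (Lemma \ref{lem:maximal}). If the set contains the fixed curves, a one-line inequality shows that this complement has rank at least $21-\rho$ (Lemma \ref{lem:count}). This treats all $\rho\le18$ at once, including Coble's case, without knowing the lattice $\NS(X)$ (Section \ref{sec:low}). For $\rho=19$ and $20$, a single lattice $M$ coming from three quadratic Cremona transformations suffices (Section \ref{sec:high}).

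Several ingredients are borrowed. From \cite[Theorem 3.4, Corollary 3.5, Lemma 5.6]{OY19} we keep three ideas: to use the normality of $\Ine(C)$ in $\Dec(C)$, the solvability of the stabilizer of a point of $\BP^1$, and the odd rank of $T(X)$ when $\rho=11$. Lemma \ref{lem:two} is Nikulin's. Lemma \ref{lem:torelli} is a standard use of the Torelli theorem. For generic Coble surfaces the resulting arithmetic group is classical (\cite{Co19}, see also \cite{CD12}). Fu and Ouyang \cite{FO26} construct K3 surfaces having round nef faces with arithmetic symmetry groups, in order to study rigid currents. The surface and the reflections in Section \ref{sec:high} are Vinberg's \cite{Vi83}; their description by a del Pezzo surface and Cremona transformations can be found in \cite{Si17}. The separate theorem of \cite{OY19} on arbitrary singular K3 surfaces is not discussed here.

\section{A criterion for large inertia groups in terms of the nef cone}\label{sec:criterion}

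In this section $S$ is any projective K3 surface. The results needed later are Theorem \ref{thm:criterion}, Corollary \ref{cor:criterion} and Lemma \ref{lem:maximal}.

Let $P(S)\subset\NS(S)_\R$ be the positive cone, that is, the component of $\{x^2>0\}$ containing the ample classes. A \emph{root} is an element of $\NS(S)$ of square $-2$. We use the following standard facts \cite[Chapters 2, 7, 8]{Hu16}.
\begin{itemize}
\item[(K1)] If $\delta$ is a root, then $\delta$ or $-\delta$ is effective. An irreducible curve of negative square is smooth and rational, and has square $-2$.
\item[(K2)] A class in $P(S)$ is nef (resp.\ ample) if and only if it is non-negative (resp.\ positive) on all smooth rational curves. Every class in $P(S)$ is carried to a nef class by a product of reflections in roots.
\item[(K3)] (Torelli theorem.) A Hodge isometry of $H^2(S,\Z)$ taking some ample class to an ample class is induced by a unique automorphism of $S$.
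\end{itemize}

For a sublattice $M\subset\NS(S)$ of signature $(1,n)$, put $P(M):=P(S)\cap M_\R$. This is an open convex cone in $M_\R$. Its stabilizer ${\rm O}^+(M)\subset{\rm O}(M)$ acts faithfully and discretely on the hyperbolic space $\BH^n=P(M)/\R_{>0}$. For $n\ge2$ we need two classical facts (see \cite{BH62} for the first sentence of (H1), and \cite[Chapter 12]{Ra06} for limit sets and Schottky groups).
\begin{itemize}
\item[(H1)] ${\rm O}^+(M)$ has finite covolume. The limit set of a discrete group of finite covolume is all of $\partial\BH^n$. Such a group preserves no non-empty finite subset of $\partial\BH^n$ and no non-empty proper totally geodesic subspace of $\BH^n$.
\item[(H2)] (Ping-pong.) A discrete group with more than two limit points contains a group $\Z*\Z$ whose non-trivial elements are all loxodromic.
\end{itemize}
A loxodromic element has an eigenvalue greater than $1$ on $M_\R$. By the Gromov--Yomdin theorem, an automorphism of $S$ inducing it has positive entropy.

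\begin{definition}
A sublattice $M\subset\NS(S)$ is \emph{round} if it has signature $(1,n)$ with $n\ge2$ and every class in $P(M)$ is nef.
\end{definition}

A linear form which is non-negative on an open set is either zero or positive there. So (K1) gives, for a round lattice $M$:
\begin{itemize}
\item[$(*)$] A root which is not orthogonal to $M$ is positive on all of $P(M)$ if it is effective, and negative on all of $P(M)$ otherwise.
\end{itemize}

Let $\Gamma_M\subset{\rm O}^+(M)$ be the subgroup acting trivially on $M^*/M$. It has finite index, hence finite covolume.

\begin{lemma}\label{lem:torelli}
If $M$ is round, then the action of $\Gamma_M$ on $M$ comes from an action of $\Gamma_M$ on $S$ which preserves every smooth rational curve orthogonal to $M$.
\end{lemma}

\begin{proof}
Let $p:H^2(S,\Z)\to M^*$ be the orthogonal projection. Extend $\gamma\in\Gamma_M$ to $H^2(S,\Z)$ by $x\mapsto x+(\gamma-1)p(x)$. The extension is the identity on $M^\perp$, so it is a Hodge isometry. It preserves $P(M)$, hence $P(S)$.

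Let $R$ be a smooth rational curve. If $R$ is orthogonal to $M$, then $\gamma^{-1}R=R$. If not, then $R$ is positive on $P(M)$, hence so is $\gamma^{-1}R$, and $\gamma^{-1}R$ is effective by $(*)$. In both cases $\gamma h\cdot R=h\cdot\gamma^{-1}R>0$ for an ample class $h$. Thus $\gamma h$ is ample and (K3) applies. Finally, a smooth rational curve is determined by its class.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $M$ be round and let $C$ be a smooth rational curve orthogonal to $M$. If some element of $\Ine(C)$ preserves $M$ and acts non-trivially on it, then $\Ine(C)$ is large.
\end{theorem}

\begin{proof}
Let $I\ne\{1\}$ be the image in ${\rm O}^+(M)$ of the stabilizer of $M$ in $\Ine(C)$. By Lemma \ref{lem:torelli} we have $\Gamma_M\subset\Dec(C)$, so $\Gamma_M$ normalizes $I$. If $I$ were finite, its fixed points would form a non-empty proper totally geodesic subspace preserved by $\Gamma_M$, contrary to (H1). Hence the limit set of $I$ is non-empty. It is preserved by $\Gamma_M$, so it is infinite by (H1). Now take $\Z*\Z\subset I$ as in (H2) and lift its two generators to $\Ine(C)$.
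\end{proof}

\begin{corollary}\label{cor:criterion}
Let $M$ be round and let $C\ne H$ be smooth rational curves orthogonal to $M$. If $C$ meets $H$, then $\Ine(C)$ is large.
\end{corollary}

\begin{proof}
By the Hodge index theorem $(C+H)^2<0$, so $C\cap H$ is a single point. The group $\Gamma_M$ fixes it, and therefore acts on $C\simeq\BP^1$ through the solvable group of affine maps. But $\Gamma_M$ contains $\Z*\Z$ by (H1) and (H2). Hence a non-trivial element of $\Gamma_M$ lies in $\Ine(C)$, and Theorem \ref{thm:criterion} applies.
\end{proof}

We call a finite set of smooth rational curves \emph{negative definite} if its intersection matrix is. Such a set has fewer than $\rho(S)$ elements, so it is contained in a maximal one.

\begin{lemma}\label{lem:maximal}
Let $J$ be a maximal negative definite set of smooth rational curves on $S$, and let $M=J^\perp\subset\NS(S)$. Then every class in $P(M)$ is nef.
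\end{lemma}

\begin{proof}
Let $h$ be ample. Write its orthogonal projection to $M_\R$ as $m=h+D_+-D_-$, where $D_+$ and $D_-$ are non-negative combinations of curves in $J$ with no common component. Then $m\in P(M)$, because $m\cdot h=m^2\ge h^2$. In the equality
$$0=m\cdot D_-=h\cdot D_-+D_+\cdot D_-+(-D_-^2)$$
all three terms on the right are non-negative, so $D_-=0$.

Let $R\notin J$ be a smooth rational curve. Then $R\cdot m\ge R\cdot h>0$; in particular $R$ is not in the span of $J$. If $R$ were orthogonal to some class in $P(M)$, then $J\cup\{R\}$ would be negative definite by the Hodge index theorem, contrary to maximality. As $P(M)$ is connected, $R$ is positive on all of it. The lemma follows from (K2).
\end{proof}

\section{Picard number at most 18 case}\label{sec:low}

Here we prove Theorems \ref{thm:low} and \ref{thm:eleven}, which together give Theorem \ref{thm:main} for $\rho\le18$.

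Let $X$ be a 2-elementary K3 surface with $\rho+a=22$. By \eqref{eq:fixed}, $X^\theta$ consists of $k=\rho-10$ disjoint smooth rational curves $C_1,\dots,C_k$.

\begin{lemma}[{\cite[Section 4]{Ni81}}]\label{lem:two}
Any other smooth rational curve $H\subset X$ satisfies $\theta(H)=H$ and $H\cdot(C_1+\dots+C_k)=2$.
\end{lemma}

\begin{proof}
Since $\theta$ fixes the class of $H$, it restricts to a non-trivial involution of $H\simeq\BP^1$. This involution has two fixed points. At each of them $d\theta$ is $-1$ along $H$ and $1$ along $X^\theta$, so the intersection is transversal.
\end{proof}

\begin{lemma}\label{lem:count}
A negative definite set $J$ of smooth rational curves containing $C_1,\dots,C_k$ has at most $2k-1$ elements. Hence $J^\perp\subset\NS(X)$ has rank at least $21-\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:two},
$$0>\Big(\sum_{R\in J}R\Big)^2\ge-2|J|+4(|J|-k)=2(|J|-2k).$$
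The rank of $J^\perp$ is therefore at least $\rho-(2k-1)=21-\rho$.
\end{proof}

\begin{lemma}\label{lem:edge}
If $k\ge2$, then for each $i$ there is a smooth rational curve $H$ with $H\cdot C_i=1$.
\end{lemma}

\begin{proof}
Let $\pi:X\to Y=X/\langle\theta\rangle$ be the quotient map and $B_j=\pi(C_j)$, so that $\pi^*B_j=2C_j$ and $B_j^2=-4$. Since $q(Y)=0$ and $\pi^*K_Y=-\sum C_j$, the surface $Y$ is rational by Castelnuovo's criterion. It has Picard number $\rho\ge3$, so it arises from a Hirzebruch surface ${\mathbb F}_e$ with $e\ge1$ by at least one blow-up. Thus $\Pic(Y)$ is unimodular, and it is generated by curves of negative square, namely one section and the components of the reducible fibers of the ruling.

The class of $B_i$ is not divisible by $2$. Indeed, suppose ${\rm div}(u)=B_i+2D$ with $u\in\C(Y)$. Then $u$ is not a square in $\C(Y)$. It is a square in $\C(X)$, since ${\rm div}(\pi^*u)=2(C_i+\pi^*D)$ and $\Pic(X)$ is torsion free. So $\C(X)=\C(Y)(\sqrt u)$ and $\pi$ is branched only along $B_i$, contrary to $k\ge2$.

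Hence $E\cdot B_i$ is odd for some irreducible curve $E$ with $E^2<0$. This $E$ is none of the $B_j$, so $\pi^*E$ is reduced. As $(\pi^*E)^2<0$, some component $H$ of $\pi^*E$ is a smooth rational curve, and $\theta(H)=H$ gives $\pi^*E=H$. Then $H\cdot C_i=E\cdot B_i$ is odd, so it equals $1$ by Lemma \ref{lem:two}.
\end{proof}

\begin{theorem}\label{thm:low}
If $12\le\rho\le18$, then $\Ine(C_i)$ is large for every $i$.
\end{theorem}

\begin{proof}
Take $H$ as in Lemma \ref{lem:edge}. By Lemma \ref{lem:two}, the set $\{H,C_1,\dots,C_k\}$ has Dynkin type $A_3+(k-2)A_1$. Enlarge it to a maximal negative definite set $J$. Then $J^\perp$ has rank at least $3$ by Lemma \ref{lem:count}, so it is round by Lemma \ref{lem:maximal}. Apply Corollary \ref{cor:criterion} to $C_i$ and $H$.
\end{proof}

\begin{theorem}\label{thm:eleven}
If $\rho=11$ and $C=X^\theta$, then $\Ine(C)$ is either $\{id_X,\theta\}$ or large.
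\end{theorem}

\begin{proof}
Here $k=1$, so $\{C\}$ is a maximal negative definite set by Lemma \ref{lem:count}. Thus $M=C^\perp$ is round, and it is preserved by $\Ine(C)$. Suppose that $\Ine(C)$ is not large, and let $g\in\Ine(C)$. By Theorem \ref{thm:criterion}, $g$ acts trivially on $M$, hence on $\NS(X)$. As $T(X)$ has odd rank, its only Hodge isometries are $\pm1$ \cite[Chapter 3, Corollary 3.5]{Hu16}. So $g=id_X$ or $g=\theta$, by the uniqueness in (K3).
\end{proof}

\section{Picard number 19 and 20 case}\label{sec:high}

The rest of Theorem \ref{thm:main} is Theorem \ref{thm:high} below. We find a round lattice on Vinberg's surface $X_4$ (\cite{Vi83}, \cite{Si17}) and then carry it over to $X$.

Let $Z$ be the del Pezzo surface of degree $5$ (see \cite[Section 8.5]{Do12}). Its ten lines $L_{bc}$ are indexed by the two-element subsets of $\{1,\dots,5\}$, and their sum lies in $|-2K_Z|$. Two lines $L_{bc}$ and $L_{de}$ meet exactly when $\{b,c\}\cap\{d,e\}=\emptyset$. We call the remaining fifth index the \emph{color} of their intersection point. This gives fifteen points, three of each color.

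Let $Y_4$ be the blow-up of $Z$ at these points, so that $\rho(Y_4)=20$. The proper transforms $B_{bc}$ of the lines are disjoint, and their sum lies in $|-2K_{Y_4}|$. The double cover $\pi:X_4\to Y_4$ branched along this sum is a K3 surface, necessarily of Picard number $20$. We write $\pi^*B_{bc}=2C_{bc}$. The argument following Theorem \ref{thm:main} shows that $X_4$ is 2-elementary with $a=2$. Let $H\subset X_4$ be the preimage of the exceptional curve over $L_{12}\cap L_{34}$, a point of color $5$. It is a smooth rational curve with $H\cdot C_{12}=1$ and $H\cdot C_{13}=0$.

\begin{lemma}\label{lem:vinberg}
There is a round lattice $M\subset\NS(X_4)$ orthogonal to $H$ and to all the $C_{bc}$.
\end{lemma}

\begin{proof}
Fix a color $i$. Contracting the four lines $L_{ib}$ gives a morphism $Z\to\BP^2$, and we may assume that their images are the points $(1:\pm1:\pm1)$. The other six lines map to the lines joining these points in pairs. The three points of color $i$ map to the coordinate points, and the other twelve points lie on the $L_{ib}$.

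The Cremona involution $(x:y:z)\mapsto(1/x:1/y:1/z)$ is biregular on the blow-up of the coordinate points. It fixes each point $(1:\pm1:\pm1)$ with differential $-1$, so its lift fixes the four curves $L_{ib}$ pointwise. It therefore lifts to an automorphism $\sigma_i$ of $Y_4$. As usual for a quadratic transformation, $\sigma_i$ acts on $\Pic(Y_4)$ as the reflection
$$v\mapsto v+(v\cdot\alpha_i)\alpha_i,\qquad \alpha_i:=\ell_i-E_i.$$
Here $\ell_i$ is the pull-back of the class of a line in this $\BP^2$, and $E_i$ is the sum of the three exceptional curves of color $i$.

On $Z$, the number $\ell_i\cdot L_{bc}$ is $0$ if $i\in\{b,c\}$ and $1$ otherwise. This is also the number of points of color $i$ on $L_{bc}$, so $\alpha_i\cdot B_{bc}=0$. Moreover $\ell_i=L_{ib}+L_{ic}+L_{de}$ on $Z$ when $\{i,b,c,d,e\}=\{1,\dots,5\}$, so $\ell_i\cdot\ell_j=2$ for $j\ne i$. Hence
$$\alpha_i^2=-2,\qquad \alpha_i\cdot\alpha_j=2\quad(i\ne j).$$
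Thus $A=\Z\alpha_1+\Z\alpha_2+\Z\alpha_3$ has signature $(1,2)$, and $M:=\pi^*A$ is orthogonal to $H$ and to the $C_{bc}$.

In the hyperbolic plane of $A$, the mirrors of $\sigma_1,\sigma_2,\sigma_3$ bound an ideal triangle, with vertices given by the isotropic vectors $\alpha_i+\alpha_j$. So $G=\langle\sigma_1,\sigma_2,\sigma_3\rangle$ acts with finite covolume, and its limit set is the whole circle. Write an ample class on $Y_4$ as $m+w$ with $m\in P(A)$ and $w\perp A$. The classes $gm+w$ $(g\in G)$ are ample, and their rays accumulate at every boundary ray of $P(A)$. Hence these boundary rays are nef. By convexity $P(A)$ consists of nef classes, and so does $P(M)$.
\end{proof}

\begin{theorem}\label{thm:high}
Let $X$ be a 2-elementary K3 surface with $(\rho,a)=(19,3)$ or $(20,2)$. Then $\Ine(C)$ is large for some smooth rational curve $C\subset X$.
\end{theorem}

\begin{proof}
Put $N_{20}=\NS(X_4)$ and $N_{19}=C_{13}^\perp\subset N_{20}$. Both lattices contain $M$, $C_{12}$ and $H$. The lattice $N_{19}$ is 2-elementary, since it is the fixed lattice in $H^2(X_4,\Z)$ of the involution obtained by composing $\theta^*$ with the reflection in $C_{13}$. Some curve has intersection number $1$ with $C_{13}$, so $N_{19}\oplus\Z C_{13}$ has index $2$ in $N_{20}$. Since $|\det N_{20}|=4$, this gives $|\det N_{19}|=2^3$.

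An even 2-elementary lattice of signature $(1,\rho-1)$ with $\rho\ge3$ and $\rho\not\equiv2\pmod 4$ is determined up to isometry by $\rho$ and $a$ (\cite[Theorem 3.6.2]{Ni79}; Nikulin's third invariant is then always $1$). So there is an isometry $\phi:N_\rho\to\NS(X)$.

Fix $m\in P(M)$. By (K2), after composing $\phi$ with $\pm1$ and with reflections in roots, we may assume that $\phi(m)$ is nef. For each smooth rational curve $R\subset X$, the root $\phi^{-1}(R)$ of $\NS(X_4)$ is non-negative at $m$, hence on all of $P(M)$ by $(*)$. Thus $\phi(M)$ is round.

Up to sign, the roots $\phi(C_{12})$ and $\phi(H)$ are the classes of effective divisors $D$ and $D'$. These are orthogonal to the nef class $\phi(m)$, and so are all their components. The components are therefore smooth rational curves by the Hodge index theorem, and they are orthogonal to $\phi(M)$ by $(*)$. Since $D\cdot D'=\pm1$ is odd, two distinct components of $D+D'$ meet. Corollary \ref{cor:criterion} finishes the proof.
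\end{proof}

\end{document}
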